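\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.7cm]{geometry}

\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\supp{{\rm supp}\,}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\W{\mathbb{W}}
\def\H{\mathbb{H}}
\def\O{\mathbb{O}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\x{\bm{x}}
\def\ba{\bm{a}}
\def\X{\bm{X}}
\def\Y{\bm{Y}}
\def\bD{\bm{D}}
\def\bxi{\bm{\xi}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\Cc{\mathcal{C}_{\rm c}^{\infty}}
\def\ii{\sqrt{-1}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

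\begin{document}

\title{\bf Gaussian free fields coupled with multiple SLE curves\\
driven by colliding stochastic log-gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katori and Koshida coupled a Gaussian free field (GFF) locally with the multiple Schramm--Loewner evolution (SLE) driven by the Dyson model with $\beta=8/\kappa$. They later showed that this evolution is generated by curves if $\kappa\le 8$ and the particles start apart. They left open the case $\kappa>8$, in which the particles collide, and the case of coinciding initial points. We prove that, for every $\kappa>0$ and every initial configuration, the evolution is generated for all time by $N$ continuous curves and is globally coupled with the GFF. The curves are locally H\"older continuous if $\kappa\neq8$. If $\kappa>8$, they tend to infinity and fill the half-plane, and the GFF is an explicit functional of the Dyson model. For $\kappa\ne 8$ the construction allows random growth speeds, and it thereby gives curves in the first orthant driven by the Bru--Wishart process.

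\medskip\noindent
{\it Keywords:} Gaussian free field, Multiple SLE, Colliding Dyson model, Bru--Wishart process, Space-filling curves
\end{abstract}

\section{Introduction}\label{sec:intro}

The coupling of a {\it Gaussian free field} (GFF) with a {\it Schramm--Loewner evolution} (SLE) \cite{Dub09,She16} underlies the imaginary geometry of Miller and Sheffield \cite{MS16}. It owes its geometric meaning to the theorem that a chordal SLE($\kappa$) is generated by a continuous curve for every $\kappa>0$ \cite{RS05,LSW04}. Our aim is to obtain both the coupling and the curves when $N$ curves grow simultaneously and their driving processes are allowed to collide.

Let $\H$ be the upper half-plane, and let $\overline{\W_N(S)}:=\{\x\in S^N:x_1\le\dots\le x_N\}$ for $S=\R$ or $\R_+:=[0,\infty)$. For $\kappa>0$, the {\it $(8/\kappa)$-Dyson model} is the continuous $\overline{\W_N(\R)}$-valued solution of the stochastic differential equations (SDEs)
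\begin{equation}\label{eq:Dyson}
dX_i(t)=\sqrt\kappa\,dB_i(t)+\sum_{j\ne i}\frac{4\,dt}{X_i(t)-X_j(t)},\quad 1\le i\le N,\qquad \X(0)=\x ,
\end{equation}
where $(B_1,\dots,B_N)$ is a standard Brownian motion for a filtration $(\cF_t)_{t\ge0}$ satisfying the usual conditions. The solution exists for all time and is unique for every $\x\in\overline{\W_N(\R)}$ \cite{CL97}. For $N\ge2$, particles collide at positive times precisely when $\kappa>8$. The associated {\it multiple SLE} is defined by
\begin{equation}\label{eq:mSLE}
\frac{dg_t(z)}{dt}=\sum_{i=1}^N\frac{2}{g_t(z)-X_i(t)},\qquad g_0(z)=z\in\H .
\end{equation}
Let $T_z$ be the lifetime of the solution. Then $g_t$ maps $\H^\eta_t:=\{z\in\H:T_z>t\}$ conformally onto $\H$, and we write $f_t:=g_t^{-1}$.

\begin{df}\label{df:curves}
The multiple SLE is generated by curves if the limits
\begin{equation}\label{eq:tips}
\eta_i(t):=\lim_{y\downarrow0}f_t(X_i(t)+\ii y),\qquad 1\le i\le N,
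\end{equation}
exist for all $t\ge0$ and are continuous in $t$, and if $\H^\eta_t$ is the unbounded component of $\H\setminus\Gamma_t$ for all $t\ge0$, where $\Gamma_t:=\bigcup_{i=1}^N\eta_i[0,t]$.
\end{df}

Let $H$ be a zero-boundary GFF on $\H$, independent of $\cF_\infty$. Put $\chi:=2/\sqrt\kappa-\sqrt\kappa/2$ and
\begin{equation}\label{eq:u}
u_t(z):=-\frac{2}{\sqrt\kappa}\sum_{i=1}^N\arg(g_t(z)-X_i(t))-\chi\arg g_t'(z),\qquad z\in\H^\eta_t .
\end{equation}
The main theorem of Katori and Koshida \cite[Theorems 1.3 and 5.4]{KK21a} is a {\it local coupling}. For distinct initial points, it asserts that $(H+u_0,\phi)$ and $(H\circ g_\tau+u_\tau,\phi)$ have the same law, provided that the evolution is stopped at a time $\tau$ before it invades a fixed open set containing the support of the test function $\phi$. The same is shown there in the first orthant $\O$ for the Bru--Wishart process. That theorem does not provide curves.

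In \cite{KK21b}, the same authors used flow lines of the GFF to construct the curves (\ref{eq:tips}) for $\kappa\le8$ and $x_1<\dots<x_N$. They explain that their method runs into difficulties for $\kappa>8$ and for coinciding initial points, and they leave both cases open. For $\kappa\le4$, the relation of the Dyson model to other formulations of multiple SLE has been developed by Huang, Wu, and Yang \cite{HWY23}. Recently, Andraus, Hufnagel, Ma{\l}ecki, and Margarint \cite{AHMM26} studied when the Loewner image of a real point hits a driving particle; their analysis runs up to the first collision. To our knowledge, curves have not been constructed beyond a collision.

For the Dyson model, our main theorem (Theorem \ref{thm:main}) gives the following.

\begin{thm}\label{thm:Dyson}
Let $\kappa>0$, $N\ge1$, and $\x\in\overline{\W_N(\R)}$ be arbitrary.
\begin{itemize}
\item[\rm(i)] On an extension of the probability space there is a field $h$, with the law of $H+u_0$, such that for every finite stopping time $\tau$ the conditional law of $h|_{\H^\eta_\tau}$ given $\cF_\tau$ is that of $H\circ g_\tau+u_\tau$.
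\item[\rm(ii)] Almost surely, the multiple SLE is generated by curves. If $\kappa\ne8$, they are locally H\"older continuous with an exponent depending only on $\kappa$ and $N$.
\item[\rm(iii)] Let $\kappa>8$. Almost surely, $\H^\eta_t=\H\setminus\Gamma_t$ for all $t$, $\bigcup_i\eta_i[0,\infty)=\overline\H$, and $|\eta_i(t)|\to\infty$ as $t\to\infty$ for every $i$. The field in {\rm(i)} can be taken to be a measurable function of $\X$, namely
\begin{equation}\label{eq:rep}
(h,\phi)=(u_0,\phi)+\sum_{i=1}^N\int_0^\infty\left(\int_{\H^\eta_t}\Im\frac{2}{g_t(z)-X_i(t)}\,\phi(z)\,d\mu(z)\right)dB_i(t)
\end{equation}
for $\phi\in\Cc(\H)$, where $\mu$ is the Lebesgue measure.
\end{itemize}
\end{thm}

Part (i) is a {\it global coupling}: one field serves for all stopping times, and no open set is fixed in advance. The equality in law of \cite{KK21a} follows by taking expectations. The proof of (i) adapts the martingale argument of \cite{Dub09,She16,MS16,KK21a}. The main new content is in (ii) and (iii), which settle the two cases left open in \cite{KK21b}. Only for $\kappa=8$ do we use the result of that paper.

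We work with log-gases in which each particle has its own random speed. The Bru--Wishart process is of this type after a change of coordinates, so we also obtain the global coupling and, for $\kappa\neq8$, the curves in $\O$ (Corollary \ref{cor:O}).

Let us explain how collisions are handled. As in \cite{RS05}, curves are obtained from a bound on $f_t'$. Following Yuan \cite{Yua21}, we estimate $f_t'$ by running the forward flow from a grid of points. The imaginary part of the complex martingale of \cite{KK21a} gives the coupling, and we use its real part for this estimate. It shows that, for $\kappa>8$, a large value of $f_t'$ at $g_t(z)$ is unlikely unless {\it two} particles are very close to $g_t(z)$. Our key estimate (Proposition \ref{prop:two}) says that this too is unlikely, although the particles do collide with each other. The reason is that, on every scale, a single particle has a uniformly positive chance to swallow $z$ before a second one comes closer.

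The sections are arranged as follows. Section \ref{sec:gas} introduces log-gases with variable speeds, and Section \ref{sec:SLE} the multiple SLEs that they drive. The curves are constructed in Section \ref{sec:curves}. In Section \ref{sec:GFF} we construct the field and prove the main theorem.

\section{Stochastic Log-Gases with Variable Speeds}\label{sec:gas}

\subsection{Definition and examples}

The following SDEs are those of Bauer, Bernard, and Kyt\"ol\"a \cite{BBK05} for the partition function $\prod_{i<j}(x_j-x_i)^{2/\kappa}$; see also \cite{Gra07}. We do not stop them at collisions.

\begin{df}\label{df:gas}
A $\kappa$-log-gas is a pair $(\X,\ba)$ of continuous adapted processes, with values in $\overline{\W_N(\R)}$ and $\R_+^N$ and with a deterministic initial point $\X(0)=\x$, such that the following holds a.s. For $i\ne j$, the set $\{t:X_i(t)=X_j(t)\}$ is Lebesgue null and $(a_i+a_j)/|X_i-X_j|$ is locally integrable, and
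\begin{equation}\label{eq:gas}
dX_i=\sqrt{\kappa a_i}\,dB_i+I_i\,dt,\qquad I_i:=\sum_{j\ne i}\frac{2(a_i+a_j)}{X_i-X_j},\qquad 1\le i\le N .
\end{equation}
The gas is non-degenerate if, a.s., $a_i(t)>0$ whenever $X_i(t)=X_j(t)$ for some $j\ne i$.
\end{df}

We call $a_i$ the {\it speed} of the $i$-th particle. No Markov property is assumed.

Both examples below rest on the following result \cite{CL97}, \cite[Theorem 1]{Dem09}. For a reduced root system with strictly positive multiplicities $k_\alpha$, the SDE $d\Y=d\bm B+\sum_{\alpha>0}k_\alpha\,\alpha\,\langle\alpha,\Y\rangle^{-1}dt$ has a unique strong solution in the closed Weyl chamber, for all time and from every initial point. Pairing the drift with a vector in the open chamber shows that each $\langle\alpha,\Y\rangle^{-1}$ is locally integrable.

\begin{ex}\label{ex:Dyson}
The Dyson model (\ref{eq:Dyson}) is a non-degenerate $\kappa$-log-gas with $a_i\equiv1$. By uniqueness, it has the Markov property and the Brownian scaling property.
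\end{ex}

\begin{ex}\label{ex:BW}
Let $\nu\ge0$ and $0<\kappa<8(\nu+1)$, which is the range where the origin is repulsive in
\[
dY_i=\sqrt\kappa\,dB_i+\frac{8(\nu+1)-\kappa}{2Y_i}dt+4\sum_{j\ne i}\Big(\frac1{Y_i-Y_j}+\frac1{Y_i+Y_j}\Big)dt .
\]
The solution $\Y$ in $\overline{\W_N(\R_+)}$ is the {\it $(8/\kappa,\nu)$-Bru--Wishart process}. We assume that at most one particle starts at $0$. By It\^o's formula, $\Lambda_i:=Y_i^2$ satisfies
\[
d\Lambda_i=2\sqrt{\kappa\Lambda_i}\,dB_i+\Big[8(N+\nu)+8\sum_{j\ne i}\frac{\Lambda_i+\Lambda_j}{\Lambda_i-\Lambda_j}\Big]dt .
\]
Hence
\begin{equation}\label{eq:BWgas}
X_i(t):=\Lambda_i(t)-8(N+\nu)t,\qquad a_i(t):=4\Lambda_i(t)
\end{equation}
is a $\kappa$-log-gas.

For non-degeneracy we show, by McKean's argument, that $\Lambda_2$ never vanishes. Let $\sigma$ be its first zero. For $k\ge2$ and $S_k:=\Lambda_1+\dots+\Lambda_k$, the drift of $\log S_k$ on $[0,\sigma)$ is
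\[
\frac1{S_k}\Big[8k(\nu+k)-2\kappa-16\sum_{i\le k<j}\frac{\Lambda_i}{\Lambda_j-\Lambda_i}\Big].
\]
Suppose that $\sigma<\infty$ and that exactly $k$ particles are at $0$ at time $\sigma$. Since $8k(\nu+k)>2\kappa$, this drift is positive just before $\sigma$. So the local martingale part of $\log S_k$ tends to $-\infty$ as $t\uparrow\sigma$. For a time-changed Brownian motion this has probability zero.
\end{ex}

\subsection{Localization and displacement of particles}\label{sec:loc}

Let $K\ge1$ and $r_*\in[0,\infty]$. We call a stopping time $\zeta$ {\it $(K,r_*)$-regular} if, for all $t<\zeta$ and all $i$,
\[
a_i(t)\le K,\qquad\text{and}\qquad a_i(t)\ge 1/K\ \text{ if }|X_i(t)-X_j(t)|<r_*\text{ for some }j\ne i .
\]
Every gas has $(K,0)$-regular times which tend to $\infty$ with $K$. For a non-degenerate gas, the times
\[
\zeta_K:=\inf\Big\{t:\max_ia_i(t)\ge K\ \text{ or }\ \min_{i\ne j}\big(a_i(t)+|X_i(t)-X_j(t)|\big)\le 2/K\Big\}
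\]
are $(K,1/K)$-regular and tend to $\infty$, by continuity. For the Dyson model, $\zeta=\infty$ is $(1,\infty)$-regular.

If $\sigma$ is a finite stopping time and $r>0$, $v\in\R$ are $\cF_\sigma$-measurable, then $(X_i(\sigma+r^2t)-v)/r$ solves (\ref{eq:gas}) with speeds $a_i(\sigma+r^2t)$. Under this change $r_*$ becomes $r_*/r$. We will apply estimates to the shifted and rescaled gas conditionally on $\cF_\sigma$.

The next lemma uses the monotonicity of the logarithmic drift, as in \cite{CL97}. Its constants do not depend on the gaps between particles.

\begin{lem}\label{lem:disp}
Let $\bxi$ be a deterministic Lipschitz path in $\overline{\W_N(\R)}$ with $\bxi(0)=\x$, and put $\bD:=\X-\bxi$. Suppose that, before a stopping time $\sigma$, we have $a_i\le K$ and $dD_i=\sqrt{\kappa a_i}\,d\widetilde B_i+I_i\,dt$, where $\widetilde{\bm B}$ is a Brownian motion under a probability measure $\Q$. Then, for $t,r>0$ and integers $n\ge1$,
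\[
\Q\Big(\sup_{s\le t\wedge\sigma}|\bD(s)|\ge r\Big)\le\frac{C_1t}{r^2},\qquad \E^{\Q}\big[|\bD(t\wedge\sigma)|^{2n}\big]\le C_nt^n,
\]
where $C_n$ depends only on $n,\kappa,N,K$. In particular, this holds with $\bxi\equiv\x$ and $\Q=\P$.
\end{lem}

\begin{proof}
Since $\X$ and $\bxi$ are ordered in the same way,
\[
\sum_iD_iI_i=\sum_{i<j}2(a_i+a_j)\Big(1-\frac{\xi_j-\xi_i}{X_j-X_i}\Big)\le2KN^2
\]
for a.e.\ time before $\sigma$. Thus the drift of $|\bD|^2$ is at most $C_1:=\kappa KN+4KN^2$, and $d\langle|\bD|^2\rangle\le4\kappa K|\bD|^2dt$. Stopping when $|\bD|$ reaches $r$ gives the first bound. The drift of $|\bD|^{2n}$ is at most a constant times $|\bD|^{2n-2}$, so localization and induction give the second.
\end{proof}

By Kolmogorov's criterion, every $\kappa$-log-gas $\X$ is a.s.\ locally $1/3$-H\"older continuous.

\section{Multiple Schramm--Loewner Evolution}\label{sec:SLE}

\subsection{Loewner equation and generation by curves}\label{sec:det}

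In this subsection $\X$ and $\ba$ are deterministic continuous functions. We replace (\ref{eq:mSLE}) by
\begin{equation}\label{eq:LE}
\frac{dg_t(z)}{dt}=\sum_{i=1}^N\frac{2a_i(t)}{Z_i(t)},\qquad Z_i(t)=Z_i(z,t):=g_t(z)-X_i(t),
\end{equation}
and keep the notation $T_z$, $\H^\eta_t$, $f_t$, $u_t$ and Definition \ref{df:curves}. By the standard theory \cite[Section 4.1]{Law05}, $g_t:\H^\eta_t\to\H$ is conformal, $f_t(w)$ is continuous on $[0,\infty)\times\H$, and $\partial_tf_t(w)=-f_t'(w)\sum_i2a_i(t)/(w-X_i(t))$.

We use an elementary observation twice. {\it If a $C^1$ path has length at most $l$ outside a union of $n$ discs of radius $2r$, then its endpoints are at distance at most $4nr+l$.} To see this, project the path to the line through its endpoints.

\begin{lem}\label{lem:unif}
Let $s\le t<T_z$. If $r>0$ satisfies $|X_i(s')-X_i(s)|\le r$ for all $i$ and $s'\in[s,t]$, and $\int_s^t\sum_ia_i\le r^2$, then $|g_t(z)-g_s(z)|\le(4N+2)r$.
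\end{lem}

\begin{proof}
Outside the discs of radius $2r$ about the points $X_i(s)$, the path $s'\mapsto g_{s'}(z)$ has velocity at most $2\sum_ia_i/r$. Its length there is at most $2r$.
\end{proof}

In particular, $f_t(w)-w$ is bounded on $[0,t_0]\times\H$ for each $t_0$. Cauchy's estimate then gives
\begin{equation}\label{eq:crude}
|f_t'(w)|\le C/\Im w,\qquad|\partial_tf_t(w)|\le C/(\Im w)^2\qquad(t\le t_0,\ \Im w\le1).
\end{equation}
The lemma also shows that $g_t(z)$ converges as $t\uparrow T_z$ if $T_z<\infty$. Moreover,
\begin{equation}\label{eq:swallow}
\lim_{t\uparrow T_z}g_t(z)=X_i(T_z)\quad\text{for some }i .
\end{equation}
Otherwise $\log\Im g_t(z)$ would have a bounded derivative, and the solution could be continued.

The following is a version of \cite[Theorem 4.1]{RS05} for $N$ driving functions, with the same idea of proof.

\begin{lem}\label{lem:gen}
If the limits {\rm(\ref{eq:tips})} exist for all $t$ and are continuous, then the evolution is generated by curves.
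\end{lem}

\begin{proof}
We have $\eta_i(s)\in\partial\H^\eta_s$, so $\Gamma_t$ is a compact set disjoint from the unbounded domain $\H^\eta_t$. It suffices to show that every $z_0\in\H\cap\partial\H^\eta_t$ lies in $\Gamma_t$.

Take $z\in\H^\eta_t$. The function $w\mapsto T_w$ is lower semicontinuous, so it attains a minimum $s\in(0,t]$ on the segment $[z,z_0]$. Let $z_1$ be the minimizer nearest to $z$. Then $z_1\ne z$ and $[z,z_1)\subset\H^\eta_s$. For $s'<s$ the map $g_{s'}$ is continuous at $z_1$, and $g_{s'}\to g_s$ uniformly on $\H^\eta_s$ as $s'\uparrow s$ by Lemma \ref{lem:unif}. With (\ref{eq:swallow}), this shows that $g_s(w)\to X_i(s)$ for some $i$ as $w\to z_1$ along $[z,z_1)$.

Thus $f_s$ tends to $z_1$ along a path ending at $X_i(s)$. Lindel\"of's theorem, applied to the bounded function $f_s(w)-w$, gives $z_1=\eta_i(s)$. Hence ${\rm dist}(z_0,\Gamma_t)\le|z-z_0|$, and we let $z\to z_0$.
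\end{proof}

\subsection{The complex martingale}

From now on, $(\X,\ba)$ is a $\kappa$-log-gas. For $t<T_z$, put $y_t:=\Im g_t(z)$ and $\Upsilon_t:=y_t/|g_t'(z)|$. Equation (\ref{eq:LE}) gives
\begin{equation}\label{eq:ODEs}
\frac{d\log y_t}{dt}=-\sum_i\frac{2a_i}{|Z_i|^2},\quad
\frac{d\log g_t'(z)}{dt}=-\sum_i\frac{2a_i}{Z_i^2},\quad
\frac{d\log\Upsilon_t}{dt}=-\sum_i\frac{4a_iy_t^2}{|Z_i|^4}.
\end{equation}
As in \cite{KK21a}, define
\[
\cM(z,t):=-\sum_{i=1}^N\log Z_i(t)-\Big(1-\frac\kappa4\Big)\log g_t'(z),
\]
with $\arg Z_i\in(0,\pi)$ and $\log g_0'=0$. Then $u_t=(2/\sqrt\kappa)\,\Im\cM(\cdot,t)$.

\begin{lem}\label{lem:mart}
On $[0,T_z)$, the process $\cM(z,\cdot)$ is a local martingale with
\begin{equation}\label{eq:dM}
d\cM(z,t)=\sum_{i=1}^N\frac{\sqrt{\kappa a_i}}{Z_i}\,dB_i,\qquad
\langle\Re\cM(z,\cdot)\rangle_t\le\frac\kappa2\log\frac{y_0}{y_t}.
\end{equation}
\end{lem}

\begin{proof}
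Each $Z_i$ is a continuous semimartingale in $\H$, so It\^o's formula applies regardless of collisions. The drift of $\sum_i\log Z_i$ is
\[
\sum_{i,j}\frac{2a_j}{Z_iZ_j}-\sum_{i<j}\frac{2(a_i+a_j)}{X_i-X_j}\Big(\frac1{Z_i}-\frac1{Z_j}\Big)-\frac\kappa2\sum_i\frac{a_i}{Z_i^2}.
\]
Since $Z_j-Z_i=X_i-X_j$, the second sum cancels the off-diagonal part of the first for a.e.\ $t$. The remainder is $(2-\kappa/2)\sum_ia_i/Z_i^2$, which equals $-(1-\kappa/4)\,d\log g_t'/dt$. This proves the first formula. The second follows from $(\Re Z_i^{-1})^2\le|Z_i|^{-2}$ and (\ref{eq:ODEs}).
\end{proof}

\subsection{The first orthant}\label{sec:O}

Let $\Y$ be as in Example \ref{ex:BW}. The multiple SLE of \cite{KK21a} in $\O:=\{z:\Re z>0,\ \Im z>0\}$ is the solution $\widehat g_t:\O^\eta_t\to\O$ of
\[
\frac{d\widehat g_t}{dt}=\sum_{i=1}^N\Big(\frac2{\widehat g_t-Y_i}+\frac2{\widehat g_t+Y_i}\Big)+\frac{4\nu}{\widehat g_t},\qquad\widehat g_0(z)=z,
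\]
and the harmonic function attached to it there is
\[
\widehat u_t:=-\frac2{\sqrt\kappa}\sum_{i=1}^N\big\{\arg(\widehat g_t-Y_i)+\arg(\widehat g_t+Y_i)\big\}-\chi\arg\widehat g_t-\chi\arg\widehat g_t^{\,\prime}.
\]
We have $d\widehat g_t^{\,2}/dt=\sum_i8\Lambda_i/(\widehat g_t^{\,2}-\Lambda_i)+8(N+\nu)$. Therefore, with $g_t$ and $u_t$ defined from the gas (\ref{eq:BWgas}),
\begin{equation}\label{eq:OtoH}
\widehat g_t(z)^2=g_t(z^2)+8(N+\nu)t,\qquad\widehat u_t(z)=u_t(z^2)-\chi\arg z .
\end{equation}
The second identity uses $\widehat g_t(z)\widehat g_t^{\,\prime}(z)=zg_t'(z^2)$. So it suffices to work in $\H$.

\section{Multiple SLE Curves beyond Collisions}\label{sec:curves}

\subsection{Two particles near one point}

In this subsection, $\kappa>4$, $N\ge2$, $z\in\H$, and $\zeta$ is $(K,r_*)$-regular with $r_*>0$. Constants depend only on $\kappa,N,K$. Put $T:=T_z\wedge\zeta$. Let $R_t$ be the {\it second smallest} of $|Z_1(t)|,\dots,|Z_N(t)|$, counted with multiplicity. For a stopping time $\sigma$ and $b>0$, define on $\{\sigma<T\}$ the event
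\[
\cA(\sigma,b):=\big\{T\le\sigma+bR_\sigma^2,\ \text{ and }R_t>R_\sigma/2\text{ for all }t\in[\sigma,T)\big\}.
\]
We first treat the case in which one particle is much closer to $g_\sigma(z)$ than the others.

\begin{lem}\label{lem:one}
There is $\lambda\in(0,1/8)$ such that $\P(\cA(\sigma,1)\,|\,\cF_\sigma)\ge1/2$ on the event
\[
\big\{\sigma<T,\ \min_i|Z_i(\sigma)|\le\lambda R_\sigma,\ 2R_\sigma\le r_*\big\}.
\]
\end{lem}

\begin{proof}
After shifting and rescaling, we may assume that $\sigma=0$, $R_0=1$, and $r_*\ge2$. Let $k$ be the index of the nearest particle and $Z:=Z_k$. We will choose constants $\lambda<\rho\le1/8$ and $t_1\le1$. Let $\sigma_1$ be the minimum of $T$, $t_1$, and the first time at which $|Z|\ge\rho$ or $|\X(t)-\X(0)|\ge1/8$.

Before $\sigma_1$, we have $|X_j-X_k|>5/8$ and $|Z_j|>1/2$ for all $j\ne k$. It is therefore enough to prove that $\P(\sigma_1=T)\ge1/2$. The particle that was initially second nearest stays at distance less than $2$ from $X_k$ before $\sigma_1$, so $a_k\ge1/K$. Moreover,
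\[
dZ=\frac{2a_k}{Z}dt-\sqrt{\kappa a_k}\,dB_k+J\,dt,\qquad J:=\sum_{j\ne k}\frac{2a_j}{Z_j}-I_k,\qquad|J|\le C .
\]

Put $\gamma:=1-4/\kappa\in(0,1)$ and $F(Z):=(-\ii Z)^\gamma$. Then $2F'/Z+\kappa F''/2=0$; this is the local martingale used for a single SLE in \cite[Section 6]{RS05}. Write $-\ii Z=|Z|e^{\ii\psi}$ with $|\psi|<\pi/2$. We have
\[
\cos(\gamma\pi/2)|Z|^\gamma\le\Re F\le|Z|^\gamma,\qquad(\Re F')^2=\gamma^2|Z|^{2\gamma-2}\sin^2(4\psi/\kappa),\qquad\Im Z=|Z|\cos\psi .
\]
By It\^o's formula and (\ref{eq:ODEs}), the drift of $V:=(\Re F(Z))^{1/2}+(\Im Z)^{\gamma/2}$ is at most
\[
-a_k|Z|^{\gamma/2-2}\Big\{\frac{\kappa\gamma^2}8\sin^2\frac{4\psi}\kappa+\gamma(\cos\psi)^{\gamma/2}\Big\}+C|Z|^{\gamma/2-1}.
\]
The expression in braces is continuous and strictly positive on $[-\pi/2,\pi/2]$. Hence we can fix $\rho$ so that the drift is at most $-1$ before $\sigma_1$. Then $V_t+t$ is a non-negative local supermartingale on $[0,\sigma_1)$, and $V_0\le2\lambda^{\gamma/2}$.

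By Lemma \ref{lem:disp}, we can fix $t_1$ so that $|\X(t)-\X(0)|$ reaches $1/8$ by time $t_1\wedge\zeta$ with probability at most $1/4$. If this does not happen and yet $\sigma_1<T$, then
\[
\sup_{t<\sigma_1}(V_t+t)\ge\min\big\{t_1,\ (\rho^{\gamma}\cos(\gamma\pi/2))^{1/2}\big\}.
\]
By the maximal inequality, this has probability at most $1/4$ if $\lambda$ is small enough.
\end{proof}

Next we reduce an arbitrary configuration to that case, by pushing all particles but one away.

\begin{lem}\label{lem:push}
There are $p\in(0,1)$ and $b\ge1$ such that $\P(\cA(\sigma,b)\,|\,\cF_\sigma)\ge p$ on $\{\sigma<T,\ bR_\sigma\le r_*\}$.
\end{lem}

\begin{proof}
Put $L:=1+2/\lambda$, $b:=1+(L+2)^2$, and $\delta:=1/32$. We may assume that $\sigma=0$, $R_0=1$, $\Re z=0$, and $r_*\ge b\ge2(L+2)$.

Choose a particle $k$ nearest to $z$. Among the particles at the same position, take the smallest index if $x_k\ge0$ and the largest if $x_k<0$. Then $x_j\le0$ for $j<k$ and $x_j\ge0$ for $j>k$. Define $\x'\in\overline{\W_N(\R)}$ by
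\[
x_j':=\min(x_j,-L)\ \ (j<k),\qquad x_k':=x_k,\qquad x_j':=\max(x_j,L)\ \ (j>k).
\]
Fix $t_2\in(0,1]$ with $C_1t_2/\delta^2\le1/2$ and $2NKt_2/\delta<1/8$. Let $\bxi(t):=\x+(t/t_2)(\x'-\x)$ for $t\le t_2$. This path stays in $\overline{\W_N(\R)}$, and $|z-\xi_j(t)|\ge1$ for all $j\ne k$. Consider the event
\[
\cG:=\{|\X(t)-\bxi(t)|<\delta\ \text{ for all }t\le t_2\wedge\zeta\}\in\cF_{t_2}.
\]

We first bound $\P(\cG)$ from below. Let $\sigma_2$ be the minimum of $t_2$, $\zeta$, and the first time at which $|\X-\bxi|\ge\delta$. If $x_j'\ne x_j$, then $|X_j-X_k|\le L+1+2\delta<r_*$ before $\sigma_2$, and so $a_j\ge1/K$. For such $j$ put
\[
\vartheta_j(t):=\frac{x_j'-x_j}{t_2\sqrt{\kappa a_j(t)}}\,{\bf 1}_{t<\sigma_2},
\]
and put $\vartheta_j:=0$ for the others. Then $\int\sum_j\vartheta_j^2dt\le\Theta:=NKL^2/(\kappa t_2)$. Let $d\Q/d\P$ be the stochastic exponential of $\sum_j\int\vartheta_jdB_j$; its second moment is at most $e^\Theta$. By Girsanov's theorem, Lemma \ref{lem:disp} applies to $\bxi$, $\sigma_2$, and $\Q$, and gives $\Q(\cG)\ge1/2$. The Cauchy--Schwarz inequality yields $\P(\cG)\ge e^{-\Theta}/4$.

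Now work on $\cG$, at times $t\le t_2$ with $t<T$. As long as $|g_t(z)-z|\le1/4$, we have $|Z_j|\ge3/4-\delta>1/2$ for $j\ne k$. Hence the velocity of $g_t(z)$ is at most $2NK/\delta$ outside the disc of radius $2\delta$ about $x_k$. The observation before Lemma \ref{lem:unif} gives $|g_t(z)-z|\le4\delta+2NKt_2/\delta<1/4$. By continuity, $|g_t(z)-z|<1/4$ and $R_t>1/2$ at all these times.

On $\cG\cap\{T\le t_2\}$, the event $\cA(0,b)$ has thus occurred. On $\cG\cap\{T>t_2\}$, we have $|Z_k(t_2)|\le2$ and $|Z_j(t_2)|\ge L-1$ for $j\ne k$. The particle $j$ that was initially second nearest has $|x_j'|=L$, so $|Z_j(t_2)|\le L+2$. Therefore $L-1\le R_{t_2}\le L+2$, and Lemma \ref{lem:one} applies at time $t_2$. Here $\cA(t_2,1)$ implies $\cA(0,b)$. The lemma follows with $p:=e^{-\Theta}/8$.
\end{proof}

\begin{prop}\label{prop:two}
There is $c=c(\kappa,N,K)>0$ such that, with $r_0:=\min(\Im z,\,r_*/b)$,
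\[
\P\big(R_t\le r\text{ for some }t<T_z\wedge\zeta\big)\le(2r/r_0)^c,\qquad r>0 .
\]
\end{prop}

\begin{proof}
Let $\sigma_n:=\inf\{t<T:R_t\le2^{-n}r_0\}$, with $\inf\emptyset=\infty$. Since $R$ is continuous and $R_0\ge r_0$, we have $R_{\sigma_n}=2^{-n}r_0$ when $\sigma_n<\infty$. On $\cA(\sigma_n,b)$ we have $\sigma_{n+1}=\infty$. Lemma \ref{lem:push} gives $\P(\sigma_n<\infty)\le(1-p)^n$. Define $c$ by $2^{-c}=1-p$.
\end{proof}

\subsection{Derivative estimate}

Let $\kappa\ne8$ and $N\ge1$. Let $\zeta$ be $(K,r_*)$-regular, where $r_*>0$ if $\kappa>8$. For $M\ge1$, we call a pair $(t,v)$ {\it $M$-admissible} if
\[
t<\zeta,\qquad t\le M,\qquad\sup_{s\le t}|\X(s)|\le M,\qquad v\in[-M,M],
\]
and, in the case $\kappa<8$ only, $v\in\{X_1(t),\dots,X_N(t)\}$.

\begin{prop}\label{prop:der}
There is $\varepsilon=\varepsilon(\kappa,N,K)\in(0,1)$ with the following property. Let $\cE_n(M)$ be the event that, with $y=2^{-n}$,
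\[
|f_t'(v+\ii y)|\ge y^{\varepsilon-1}\quad\text{for some $M$-admissible pair }(t,v).
\]
Then $\P(\cE_n(M))\le C2^{-\varepsilon n}$ for all $n\ge0$, where $C$ depends only on $\kappa,N,K,r_*,M$.
\end{prop}

\begin{proof}
Put $\theta:=|\kappa-8|/16$ and $\ell:=\log(1/y)$. Choose $\varepsilon\in(0,1)$ with
\[
(N+1+\kappa)\varepsilon\le\theta/2,\qquad3\varepsilon\le\theta^2/(2\kappa),
\]
and, if $\kappa>8$ and $N\ge2$, also $3\varepsilon\le c(\theta/N-\varepsilon)$, where $c$ is from Proposition \ref{prop:two}. We may assume that $n$ is large in terms of $\kappa,N,K,r_*,M$.

Suppose that $\cE_n(M)$ occurs for $(t,v)$, and put $w:=v+\ii y$. By Koebe's $1/4$ theorem, the image under $f_t$ of the disc of radius $y/2$ about $w$ contains the disc of radius $y^\varepsilon/8$ about $f_t(w)$. By Lemma \ref{lem:unif}, $|f_t(w)|\le C$. So the latter disc contains a point $z$ of the deterministic grid
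\[
\mathcal L_n:=\{z\in(y^\varepsilon/8)(\Z+\ii\Z):\Im z>0,\ |z|\le C+1\},
\]
which has $O(y^{-2\varepsilon})$ points. For this $z$, Koebe's distortion theorem and the monotonicity of $\Upsilon$ give
\begin{equation}\label{eq:grid}
|g_t(z)-w|\le y/2,\qquad y/2\le y_t\le3y/2,\qquad\tfrac2{27}\,y^\varepsilon\le\Upsilon_t\le\Im z\le C .
\end{equation}
It follows that $|\Re\cM(z,0)|\le N\varepsilon\ell+C$ and $\big|\log|g_t'(z)|+\ell\big|\le\varepsilon\ell+C$. By the definition of $\cM$ and the choice of $\varepsilon$, at least one of the following holds:
\begin{align}
&|\Re\cM(z,t)-\Re\cM(z,0)|\ge\theta\ell,\label{eq:alt1}\\
&\Big|\sum_i\log|Z_i(t)|+\Big(\frac\kappa4-1\Big)\ell\Big|\le2\theta\ell .\label{eq:alt2}
\end{align}

Fix $z\in\mathcal L_n$. While $y_t\ge y/2$, (\ref{eq:dM}) gives $\langle\Re\cM\rangle_t\le\kappa(\ell+C)/2\le\kappa\ell$. By the exponential martingale inequality, (\ref{eq:alt1}) occurs at some such time with probability at most $2e^{-\theta^2\ell/(2\kappa)}\le2y^{3\varepsilon}$.

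It remains to treat (\ref{eq:alt2}). If $\kappa<8$, then $v$ is the position of a particle, so $\sum_i\log|Z_i(t)|\le-\ell+C$ by (\ref{eq:grid}). The expression inside the modulus in (\ref{eq:alt2}) is then at most $-4\theta\ell+C$. Thus (\ref{eq:alt2}) is impossible.

If $\kappa>8$, then (\ref{eq:alt2}) implies $\sum_i\log|Z_i(t)|\le-(1+2\theta)\ell$, whereas $\min_i|Z_i(t)|\ge y/2$. For $N=1$ this is impossible. For $N\ge2$ it gives $(N-1)\log R_t\le-2\theta\ell+\log2$, and hence $R_t\le y^{\theta/N}$. Since $\Im z\ge y^\varepsilon/8$, Proposition \ref{prop:two} shows that this happens at some $t<T_z\wedge\zeta$ with probability at most $Cy^{c(\theta/N-\varepsilon)}\le Cy^{3\varepsilon}$.

Summing over $z\in\mathcal L_n$ completes the proof.
\end{proof}

\subsection{Existence of the curves}

\begin{prop}\label{prop:curves}
Assume that $\kappa<8$, or that $\kappa>8$ and the gas is non-degenerate. Then a.s.\ the evolution is generated by curves which are H\"older continuous on each compact time interval. For the Dyson model, the exponent depends only on $\kappa$ and $N$. If $\kappa>8$, then a.s.\ every $z$ with $T_z<\infty$ belongs to $\{\eta_1(T_z),\dots,\eta_N(T_z)\}$.
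\end{prop}

\begin{proof}
Apply Proposition \ref{prop:der} and the Borel--Cantelli lemma for all integers $K$ and $M$, with the regular times of Section \ref{sec:loc}. Koebe's distortion theorem passes from dyadic heights to all heights. We find that a.s., for each $t_0$, there are $\varepsilon>0$ and $C<\infty$ such that
\begin{equation}\label{eq:Holder}
|f_t'(v+\ii y)|\le Cy^{\varepsilon-1},\qquad t\le t_0,\quad0<y\le1 .
\end{equation}
This holds for $v\in\{X_1(t),\dots,X_N(t)\}$ and, if $\kappa>8$, also for all $|v|\le t_0$. For the Dyson model we take $K=1$, so $\varepsilon=\varepsilon(\kappa,N)$.

Hence the limits (\ref{eq:tips}) exist, and $|\eta_i(t)-f_t(X_i(t)+\ii y)|\le Cy^\varepsilon$. Let $s,t\le t_0$ with $0<|t-s|\le1$. By (\ref{eq:crude}) and the $1/3$-H\"older continuity of $\X$,
\[
|\eta_i(t)-\eta_i(s)|\le C\big(y^\varepsilon+|t-s|^{1/3}y^{-1}+|t-s|y^{-2}\big).
\]
The choice $y=|t-s|^{1/6}$ shows that $\eta_i$ is $\varepsilon/6$-H\"older continuous on $[0,t_0]$. Now Lemma \ref{lem:gen} applies.

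If $\kappa>8$, then (\ref{eq:Holder}) shows that $f_t(w)$ extends continuously to $[0,\infty)\times\overline\H$. Letting $t\uparrow T_z$ in $z=f_t(g_t(z))$ and using (\ref{eq:swallow}), we get $z=\eta_i(T_z)$ for some $i$.
\end{proof}

For $\kappa=8$ we use the following part of the main theorem of \cite{KK21b}: for the Dyson model with $\kappa=8$ and distinct initial points, a.s.\ the limits (\ref{eq:tips}) exist for all $t$ and are continuous.

\begin{prop}\label{prop:eight}
For the Dyson model with $\kappa=8$ and any $\x\in\overline{\W_N(\R)}$, the evolution is a.s.\ generated by curves.
\end{prop}

\begin{proof}
By Fubini's theorem, there are deterministic times $s_n\downarrow0$ at which the particles are a.s.\ distinct. Let $f^{(n)}_t$ be the inverse maps driven by $\X(s_n+\cdot)$. By the Markov property and the result just quoted, they have continuous tips $\eta_i^{(n)}$. For $t\ge s_n$ we have $f_t=f_{s_n}\circ f^{(n)}_{t-s_n}$. Put $\omega(s):=\sup_{w\in\H}|f_s(w)-w|$, which tends to $0$ as $s\downarrow0$ by Lemma \ref{lem:unif}. Then
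\[
|f_t(w)-f^{(n)}_{t-s_n}(w)|\le\omega(s_n),\qquad t\ge s_n,\quad w\in\H .
\]
Therefore $\eta_i(t)$ exists for all $t>0$ and is a locally uniform limit of the continuous functions $\eta^{(n)}_i(t-s_n)$. Continuity at $0$ follows from $|\eta_i(t)-X_i(t)|\le\omega(t)$. Apply Lemma \ref{lem:gen}.
\end{proof}

\subsection{The space-filling property}

\begin{prop}\label{prop:fill}
For the Dyson model with $\kappa>8$, a.s.\ for every $\rho\ge1$ there is $t$ such that $\H^\eta_t\cap\{|z|\le\rho\}=\emptyset$.
\end{prop}

\begin{proof}
For $N=1$ this is proved in \cite[Section 7]{RS05}, so let $N\ge2$. Take $\zeta=r_*=\infty$ and $K=1$. Fix $\rho$ and put $t_n:=2^{n^2}$. Constants may depend on $\rho$ and $\x$.

We first show that a fine grid is swallowed by time $t_n$. Let $z\in\H$, $|z|\le\rho+2$, and $s\ge1$. On $\{T_z>s\}$, Lemma \ref{lem:unif} gives $R_s\le C(\sqrt s+\sup_{s'\le s}|\X(s')-\x|)$. By Lemma \ref{lem:disp}, $\P(T_z>s,\ s+bR_s^2>2^ns)\le C2^{-n}$. Lemma \ref{lem:push} now gives
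\[
\P(T_z>2^ns)\le(1-p)\,\P(T_z>s)+C2^{-n}.
\]
Iterating $n$ times, we get $\P(T_z>t_n)\le(1-p)^n+C2^{-n}/p$. So, with probability tending to $1$, the domain $\H^\eta_{t_n}$ contains no point of $n^{-3}(\Z+\ii\Z)$ of modulus at most $\rho+2$. On this event, Koebe's $1/4$ theorem gives
\begin{equation}\label{eq:thin}
|f_{t_n}'(w)|\le\frac{4n^{-3}}{\Im w}\qquad\text{whenever }|f_{t_n}(w)|\le\rho+1 .
\end{equation}

Next, fix $\delta>0$. The process $\X(t_n\,\cdot)/\sqrt{t_n}$ is a Dyson model, and its inverse map at time $1$ is $f_{t_n}(\sqrt{t_n}\,\cdot)/\sqrt{t_n}$. By Lemmas \ref{lem:disp} and \ref{lem:unif}, there is $M$, independent of $n$, such that with probability at least $1-\delta$,
\begin{equation}\label{eq:box}
\sup_{s\le t_n}|\X(s)|\le M\sqrt{t_n},\qquad|g_{t_n}(z)|\le M\sqrt{t_n}\quad\text{for all }z\in\H^\eta_{t_n},\ |z|\le\rho .
\end{equation}
The constant in Proposition \ref{prop:der} does not depend on the initial point. Hence the event $\bigcup_{j\ge n}\cE_j(M)$ for the rescaled process has probability tending to $0$. Outside this event, (\ref{eq:box}) implies
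\begin{equation}\label{eq:low}
|f_{t_n}'(v+\ii y)|\le C\sqrt{t_n}\,y^{\varepsilon-1},\qquad|v|\le M\sqrt{t_n},\quad0<y\le t_n^{-1/\varepsilon}.
\end{equation}

Assume (\ref{eq:thin})--(\ref{eq:low}), and suppose that $z\in\H^\eta_{t_n}$ with $|z|\le\rho$. Consider the image under $f_{t_n}$ of the vertical ray going up from $g_{t_n}(z)$. Since $\Im f_{t_n}(w)\ge\Im w$, this path reaches the circle of radius $\rho+1$ by the time the ray has height $\rho+1$. Its length until it first does so is at least $1$. By (\ref{eq:thin}) and (\ref{eq:low}), this length is at most
\[
C\varepsilon^{-1}t_n^{-1/2}+4n^{-3}\log\big((\rho+1)t_n^{1/\varepsilon}\big)=O(1/n).
\]
This is a contradiction for large $n$. The assertion for $\rho$ thus holds with probability at least $1-\delta$, and $\delta$ was arbitrary.
\end{proof}

\section{Gaussian Free Fields Coupled with Multiple SLE Curves}\label{sec:GFF}

\subsection{Green's function after swallowing}

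In this subsection, $\kappa>0$ and the gas are arbitrary. The zero-boundary GFF $H$ is the centered Gaussian field whose covariance kernel is $G_0(z,w):=\log|(z-\overline w)/(z-w)|$. For a given $g_t$, the covariance kernel of $H\circ g_t$ is the Green's function $G_t(z,w):=G_0(g_t(z),g_t(w))$ of $\H^\eta_t$. Put
\[
P_i(z,t):=\sqrt{a_i(t)}\;\Im\frac2{Z_i(z,t)}\quad(t<T_z),\qquad P_i(z,t):=0\quad(t\ge T_z).
\]
Note that $P_i\le0$. Lemma \ref{lem:mart} and direct differentiation, as in \cite[Lemma 5.1]{KK21a}, give
\begin{equation}\label{eq:du}
du_t(z)=\sum_iP_i(z,t)\,dB_i(t),\qquad dG_t(z,w)=-\sum_iP_i(z,t)P_i(w,t)\,dt
\end{equation}
for $t<T_z$ and $t<T_z\wedge T_w$, respectively. We extend $G_t$ to all $z\ne w$ in $\H$ and all $t\in[0,\infty]$ by
\[
G_t(z,w):=G_0(z,w)-\int_0^t\sum_iP_i(z,s)P_i(w,s)\,ds .
\]
Then $0\le G_t\le G_0$. For $\phi\in\Cc(\H)$, put $E_t(\phi):=\iint\phi(z)G_t(z,w)\phi(w)\,d\mu(z)d\mu(w)$.

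\begin{lem}\label{lem:psd}
Let $A_s:=\{z\in\H:T_z=s\}$, and let $\Sigma$ be the countable set of $s\in(0,\infty]$ with $\mu(A_s)>0$. Then
\[
E_\infty(\phi)=\sum_{s\in\Sigma}\ \lim_{t\uparrow s}\iint_{A_s\times A_s}\phi(z)G_t(z,w)\phi(w)\,d\mu(z)d\mu(w)\ \ge0 .
\]
\end{lem}

\begin{proof}
If $T_z<T_w$, then as $t\uparrow T_z$ the point $g_t(z)$ tends to a real point, while $g_t(w)$ tends to a point of $\H$. So $G_\infty(z,w)=0$ unless $T_z=T_w$. The pairs with $T_z=T_w\notin\Sigma$ form a null set by Fubini's theorem. The formula now follows by dominated convergence. For $t<s$ we have $A_s\subset\H^\eta_t$, and the Green's function of $\H^\eta_t$ is positive definite. Thus every term is non-negative.
\end{proof}

By Tonelli's theorem, $\int_0^\infty\sum_i(|P_i(\cdot,s)|,|\phi|)^2ds\le\iint|\phi|\,G_0\,|\phi|<\infty$. Hence
\begin{equation}\label{eq:m}
m_t(\phi):=(u_0,\phi)+\sum_{i=1}^N\int_0^t(P_i(\cdot,s),\phi)\,dB_i(s),\qquad t\in[0,\infty],
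\end{equation}
is an $L^2$-bounded martingale, and $\langle m(\phi)\rangle_t=E_0(\phi)-E_t(\phi)$. Moreover,
\begin{equation}\label{eq:mu}
m_t(\phi)=(u_t,\phi)\qquad\text{as long as }\supp\phi\subset\H^\eta_t .
\end{equation}
To see this, stop at time $n$, or earlier if a speed reaches $n$ or $\min_{\supp\phi}\Im g_t$ falls to $1/n$. The integrands in (\ref{eq:du}) are then bounded, so the stochastic Fubini theorem applies. Then let $n\to\infty$.

\subsection{The global coupling}

\begin{thm}\label{thm:main}
Let $\kappa>0$, and let $(g_t)_{t\ge0}$ be driven by a $\kappa$-log-gas $(\X,\ba)$.
\begin{itemize}
\item[\rm(i)] On an extension of the probability space there is a field $h$, with the law of $H+u_0$, such that for every finite stopping time $\tau$ and every $\phi\in\Cc(\H)$,
\begin{equation}\label{eq:coupling}
\E\big[e^{\ii(h,\phi)}\,\big|\,\cF_\tau\big]=e^{\ii(u_\tau,\phi)-E_\tau(\phi)/2}\qquad\text{on }\{\supp\phi\subset\H^\eta_\tau\}.
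\end{equation}
That is, given $\cF_\tau$, the field $h|_{\H^\eta_\tau}$ has the law of $H\circ g_\tau+u_\tau$.
\item[\rm(ii)] If $\kappa<8$, or if $\kappa>8$ and the gas is non-degenerate, then a.s.\ the evolution is generated by curves which are H\"older continuous on each compact time interval.
\item[\rm(iii)] If $\kappa>8$ and the gas is non-degenerate, then a.s.\ $\H^\eta_t=\H\setminus\Gamma_t$ for all $t$. The field constructed in {\rm(i)} satisfies $(h,\phi)=m_\infty(\phi)$ a.s.\ on the event that the curves cover $\supp\phi$.
\item[\rm(iv)] For the Dyson model, the evolution is generated by curves for $\kappa=8$ as well. For $\kappa>8$, a.s.\ the curves cover $\overline\H$ and each of them tends to $\infty$.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Lemma \ref{lem:psd}, $E_\infty$ is an $\cF_\infty$-measurable non-negative quadratic form on $\Cc(\H)$. Extend the probability space by a family $(\widetilde H(\phi))_{\phi\in\Cc(\H)}$ which, given $\cF_\infty$, is centered Gaussian with the covariance associated with this form. Define
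\[
(h,\phi):=m_\infty(\phi)+\widetilde H(\phi).
\]
This is a linear family of random variables. Since $E_t(\phi)=E_0(\phi)-\langle m(\phi)\rangle_t$, the process $\exp(\ii m_t(\phi)-E_t(\phi)/2)$ is a bounded martingale. Its terminal value is $\E[e^{\ii(h,\phi)}|\cF_\infty]$. By optional stopping,
\[
\E\big[e^{\ii(h,\phi)}\,\big|\,\cF_\tau\big]=e^{\ii m_\tau(\phi)-E_\tau(\phi)/2}.
\]
Taking $\tau=0$ shows that $h$ has the law of $H+u_0$. In particular, it has a version which is a random distribution. For general $\tau$, (\ref{eq:mu}) gives (\ref{eq:coupling}).

(ii) This is Proposition \ref{prop:curves}.

(iii) By Proposition \ref{prop:curves}, $A_s\subset\{\eta_1(s),\dots,\eta_N(s)\}$ for all finite $s$. Hence $\H\setminus\H^\eta_t\subset\Gamma_t$, which together with (ii) proves the first claim. It also follows that $\Sigma\subset\{\infty\}$. If the curves cover $\supp\phi$, then $A_\infty\cap\supp\phi=\emptyset$, and Lemma \ref{lem:psd} gives $E_\infty(\phi)=0$. So $\widetilde H(\phi)=0$ a.s.\ on that event.

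(iv) The case $\kappa=8$ is Proposition \ref{prop:eight}. Let $\kappa>8$ and $\rho\ge1$. By Proposition \ref{prop:fill} and (iii), for all large $t$ the closed set $\Gamma_t$ contains $\overline\H\cap\{|z|\le\rho\}$. For these $t$ we also have $|\eta_i(t)|\ge\rho$, because $\eta_i(t)\in\partial\H^\eta_t$.
\end{proof}

Theorem \ref{thm:Dyson} follows, with the H\"older exponent given by Proposition \ref{prop:curves}. Indeed, for $\kappa>8$, parts (iii) and (iv) give $(h,\phi)=m_\infty(\phi)$ for every $\phi$, which is (\ref{eq:rep}). The Brownian motions are recovered from $\X$ through (\ref{eq:Dyson}), so $h$ is a measurable function of $\X$.

\begin{cor}\label{cor:O}
Let $\nu\ge0$ and $0<\kappa<8(\nu+1)$, and let $(\widehat g_t)_{t\ge0}$ be driven by the Bru--Wishart process of Example {\rm\ref{ex:BW}}. There is a GFF $\widehat h$ on $\O$ with mean $\widehat u_0$ such that, for every finite stopping time $\tau$, given $\cF_\tau$ its restriction to $\O^\eta_\tau$ is a zero-boundary GFF plus $\widehat u_\tau$. If $\kappa\ne8$, there are a.s.\ curves $\widehat\eta_i$ starting at $Y_i(0)$, H\"older continuous on compact time intervals, such that $\O^\eta_t$ is the unbounded component of $\O\setminus\bigcup_i\widehat\eta_i[0,t]$ for all $t$. If $\kappa>8$, there is no other component.
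\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to the non-degenerate gas (\ref{eq:BWgas}), and put $\widehat h(z):=h(z^2)-\chi\arg z$ and $\widehat\eta_i:=\sqrt{\eta_i}$. The claims follow from (\ref{eq:OtoH}) and the conformal invariance of the zero-boundary GFF.
\end{proof}

\begin{rem}
Non-degeneracy cannot be omitted from Theorem \ref{thm:main} (ii). Let $N=2$, $x_1<x_2$, and $\ba\equiv(1,0)$. Then $X_1$ drives an SLE$(\kappa,\rho)$ with $\rho=2$ and force point $X_2$. For $8<\kappa<12$ we have $\kappa/2-4<\rho<\kappa/2-2$. In this range the curve $\eta_1$ is known to reach $[x_2,\infty)$, and to do so first at a point strictly to the right of $x_2$ (see \cite{MS16}). The tip $\eta_2$ equals $x_2$ before that time and equals $\eta_1$ at that time, so it jumps.
\end{rem}

\begin{rem}
Two questions are not answered here. The first is the existence of curves for $\kappa=8$ with variable speeds, where the constant $\theta$ in the proof of Proposition \ref{prop:der} vanishes. The second is the converse of (\ref{eq:rep}). For $\kappa\le8$ and distinct initial points, the curves constructed in \cite{KK21b} are determined by the field. For $\kappa>8$ we have shown that the Dyson model determines the field, but we do not know whether the field determines the Dyson model after its first collision.
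\end{rem}

\end{document}
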